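# Conditional independence testing under local differential privacy: interaction gives more than shared randomness

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the fit of the model "$X$ and $Y$ are independent given $S$" under $\alpha$-local differential privacy, where $X,Y$ are binary and $S$ takes $k$ values. We find the minimax $L_1$ separation rates for three classes of mechanisms: non-interactive, non-interactive with a shared random seed, and sequentially interactive. The law of $S$ is either arbitrary or nearly uniform. Our bounds match up to logarithmic factors, and in wide ranges up to constants. When $S$ is nearly uniform, detecting a small deviation $\rho$ takes order $k/(\alpha\rho)^2$ individuals with two rounds, but order $k^{3/2}/(\alpha\rho)^2$ without interaction, however long the seed. In identity testing, by contrast, a seed gives the whole benefit of interaction. We also prove a polynomial gap for Hölder continuous densities. The main tool is a total variation bound between two product priors observed through adaptively chosen linear measurements.

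## 1 Introduction

Under local differential privacy, every individual randomizes their own record before sending it. The resulting loss of accuracy depends on how the individuals coordinate. They may act in isolation. They may share a random seed, published before any data are collected. They may also act in sequence, each reading the messages already sent. A seed is cheap, whereas interaction forces the collection to proceed in stages. It therefore matters which of the two is responsible for a gain.

Dubois, Berrett and Butucea [12] tested the fit of a $\beta$-Hölder density to a given $f_0$. Write $N=n\alpha^2$, where $n$ is the sample size. For uniform $f_0$, they obtained the rate $N^{-2\beta/(4\beta+3)}$ without interaction, up to a logarithm, and $N^{-\beta/(2\beta+1)}$ with it. Their non-interactive mechanisms have no seed, and a seed alone already gives the faster rate: bin the data into $k$ cells and apply the shared-seed test of [1], whose radius is $\sqrt{k/N}$. This leaves open whether reading earlier messages speeds up a goodness-of-fit test.

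We show that it does for a basic composite null hypothesis, conditional independence. Within each stratum $\{S=s\}$ this hypothesis is a curved surface. Deviations are measured along its normal, which is unknown and changes with $s$. A first round can locate the normals, so that a second round can pool the strata. We prove that no seed can replace this first round.

### Contributions

We determine the separation rates in all three scenarios, abbreviated NI (no interaction and no seed), SR (shared randomness) and I (sequential interaction). We treat arbitrary stratum probabilities, and balanced ones, which lie within a factor 2 of $1/k$. The rates are

$$
\begin{array}{l|l|l}
 & \text{arbitrary strata} & \text{balanced strata}\\ \hline
\psi^{\rm NI} & k^{7/8}N^{-1/2} & k^{3/4}N^{-1/2}+k^{7/4}N^{-1}\\
\psi^{\rm SR} & k^{3/4}(k\wedge\sqrt N)^{1/8}N^{-1/2} & k^{3/4}N^{-1/2}+k^{5/4}N^{-3/4}\\
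\psi^{\rm I} & k^{3/4}(k\wedge\sqrt N)^{1/8}N^{-1/2} & k^{1/2}N^{-1/2}+k^{5/4}N^{-3/4}
\end{array}\tag{1}
$$

For balanced strata, a seed helps when $N\ll k^2$, and interaction then adds nothing. When $N\gg k^2$, the seed is useless and interaction helps.

The first row is sharp up to constants whenever it is below $1/\log k$. The other balanced rates are sharp up to constants outside a window around $N=k^2$, and up to $(\log k)^{1/4}$ inside it. The remaining rates are sharp up to $(\log k)^{1/8}$.

We then take $S$ continuous and the density Hölder. For a range of exponents, two rounds attain the rate $N^{-\beta/(2\beta+1)}$ of [12], while every shared-seed mechanism is polynomially slower.

### Related work

Locally private tests of a simple null are studied in [1, 4, 7, 12, 18], and two-sample tests in [17, 19]. Unconditional independence is treated in [1]. For identity testing, sequential interaction does not improve on a shared seed [2, 5]. A separation is given in [2], but for specially designed channels and not for local privacy. Separations under local privacy are known for learning and estimation [3, 16]. We know of none for a classical distribution testing problem, and of no earlier locally private rates for conditional independence. Mechanisms that return to the same individual [14] are outside our scope.

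Without privacy, Canonne, Diakonikolas, Kane and Stewart [10] found the sample complexity of our problem. We borrow three ideas from them: a weighted statistic of degree four, priors that agree up to degree three, and heavy strata that mask light ones. Smooth versions of the problem appear in [21, 22], and central privacy in [15].

Our two-round test develops the idea in [9] of linearizing around a private pilot estimate. Fitting the prior to a non-interactive mechanism goes back to [4, 18]. Lower bounds for locally private estimation of nonlinear functionals are studied in [8, 13].

### Organization of the paper

Section 2 sets up the problem. Section 3 treats non-interactive mechanisms, with and without a seed, and Section 4 treats interactive ones. Section 5 gives sample complexities and the result for Hölder densities. The main lower bound arguments are in the text and the other proofs are in the appendices.

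## 2 Problem statement

We have $n$ independent copies of $(X,Y,S)\in\{-1,1\}^2\times[k]$, with law $p$. Put $\pi_s=\mathbb P(S=s)$ and
$$p_s=\mathbb E\big[(1,X,Y,XY)\mathbf 1\{S=s\}\big]=\pi_s\,(1,\ a_s,\ b_s,\ a_sb_s+\kappa_s).$$
Here $a_s,b_s$ are the conditional means and $\kappa_s$ is the conditional covariance. A triple $(a,b,\kappa)$ defines a probability law if $|a|+|b|+|ab+\kappa|\le1$, and also if $\kappa=0$ and $|a|,|b|\le1$.

The $L_1$ distance from $p$ to $p_Sp_{X|S}p_{Y|S}$ is
$$\Delta(p)=\sum_s\pi_s|\kappa_s|\le1 .$$
Given a class $\mathcal P$, we test
$$H_0:\ p\in\mathcal P,\ \Delta(p)=0\qquad\text{against}\qquad H_1(\rho):\ p\in\mathcal P,\ \Delta(p)\ge\rho .$$
The class $\mathcal P_{\rm all}$ contains all laws. The class $\mathcal P_{\rm bal}$ contains those with $1/(2k)\le\pi_s\le2/k$ for every $s$.

Let $0<\alpha\le1$ and let $Z_0$ be a seed independent of the data. Individual $i$, holding the record $x$, releases $Z_i\sim Q_i(\cdot\mid x,Z_0,\dots,Z_{i-1})$. Privacy means that
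$$Q_i(A\mid x,z_0,\dots,z_{i-1})\le e^\alpha Q_i(A\mid x',z_0,\dots,z_{i-1})$$
for all values of the arguments. These mechanisms form the class $\mathcal Q^{\rm I}$. In $\mathcal Q^{\rm SR}$, each $Q_i$ depends only on $x$ and $Z_0$. In $\mathcal Q^{\rm NI}$, it depends only on $x$.

Fix $\gamma\in(0,1)$. For $\bullet\in\{\rm NI,SR,I\}$, the minimax testing radius is
$$\mathcal E^\bullet(\mathcal P)=\inf\Big\{\rho>0:\ \inf_{Q\in\mathcal Q^\bullet}\inf_\phi\Big[\sup_{H_0}\mathbb P(\phi=1)+\sup_{H_1(\rho)}\mathbb P(\phi=0)\Big]\le\gamma\Big\},$$
where $\phi$ is a possibly randomized test based on $Z_0,\dots,Z_n$. We have $\mathcal E^{\rm I}\le\mathcal E^{\rm SR}\le\mathcal E^{\rm NI}\le1$. We write $\psi^\bullet(\mathcal P)$ for the corresponding entry of (1).

**Notation.** Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\gamma$. When $c_1$ and $c_2$ appear, $c_1$ is chosen small enough first, and then $c_2$. We set $\eta=\min(\gamma,1-\gamma)/20$. The Euclidean norm is $|\cdot|$ and the semidefinite order is $\preceq$. On $\mathbb R^4$ we use the bilinear form
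$$[u,v]=\tfrac12(u_0v_3+u_3v_0-u_1v_2-u_2v_1),$$
for which $[p_s,p_s]=\pi_s^2\kappa_s$. Finally, $\Lambda=\log k$ if $k^{1.99}<N<k^2\log k$, and $\Lambda=1$ otherwise. Any exponent below 2 could replace $1.99$.

## 3 Non-interactive Privacy Mechanisms

### 3.1 Upper bound in the non-interactive scenario

Multiplying $n$ by a constant does not change the rates, so we assume that a fixed number of batches of $n$ individuals is available.

Let $\varphi\in[-1,1]^d$, with $d\le4$, and $J\in[B]$ be functions of one record. Each individual of a batch forms the $d\times B$ array with $\varphi$ in column $J$ and zeros elsewhere, and adds Laplace noise of scale $8/\alpha$ to each entry. The analyst draws $P\sim{\rm Poisson}(n/2)$, sums the first $P\wedge n$ messages and $(n-P)_+$ arrays of pure noise, and multiplies by $2\alpha/\sqrt n$. We call the result the *sketch* of $(\varphi,J)$.

**Proposition 3.1.** *The messages are $\alpha$-private. Outside an event of probability at most $e^{-cn}$, the columns of the sketch coincide with*
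$$V_j=\sqrt N\,\mathbb E[\varphi\mathbf 1\{J=j\}]+\xi_j ,$$
*where the $\xi_j$ are independent and centred, and $\mathbb E|\xi_j|^8\le C$.*

We ignore the exceptional event from now on, since our upper bounds are trivial for bounded $n$.

Take a map $h:[k]\to[B]$ and sign vectors $\zeta^1,\zeta^2,\zeta^3\in\{\pm1\}^k$, and let $\zeta^4_s=\zeta^1_s\zeta^2_s\zeta^3_s$. With $J=h(S)$, batch $i\le4$ gives the sketch $V^i$ of $\varphi=\zeta^i_S(1,X,Y,XY)$. A fifth batch gives the sketch $\hat m$ of $\varphi=1$. We reject when
$$T=\sum_{j=1}^B\frac{[V^1_j,V^2_j]\,[V^3_j,V^4_j]}{(1+\hat m_j^2)^\iota}>C\sqrt B .$$

- The *plain test* uses $B=k$, $h(s)=s$, all signs equal to 1, and $\iota=1$. It needs no seed.
- The *hashed test* is used only if $N\le k^2$. It draws $h,\zeta^1,\zeta^2,\zeta^3$ uniformly from the seed. It takes $(B,\iota)=(\lceil N/k\rceil,0)$ for $\mathcal P_{\rm bal}$, and $(B,\iota)=(\lceil\sqrt N\rceil,2)$ for $\mathcal P_{\rm all}$.

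**Theorem 3.2.** *For both classes, $\mathcal E^{\rm NI}(\mathcal P)\lesssim\psi^{\rm NI}(\mathcal P)$ and $\mathcal E^{\rm SR}(\mathcal P)\lesssim\psi^{\rm SR}(\mathcal P)$. The plain test attains the first bound. Rejecting when either test rejects attains the second.*

Both results are proved in Appendix A.1.

### 3.2 Lower bound in the non-interactive scenario

**Theorem 3.3.** *Let $k\ge k_0(\gamma)$. For both classes,*
$$\mathcal E^{\rm NI}(\mathcal P)\gtrsim\psi^{\rm NI}(\mathcal P)\wedge\frac1{\log k}.$$
*Moreover, $\mathcal E^{\rm SR}(\mathcal P_{\rm bal})\gtrsim\Lambda^{-1/4}\big(\psi^{\rm SR}(\mathcal P_{\rm bal})\wedge1\big)$.*

The lower bound for $\mathcal E^{\rm SR}(\mathcal P_{\rm all})$ will follow from Theorem 4.3. We need four lemmas, proved in Appendix A.2.

The first replaces the mechanism by Gaussian measurements. A *design* chooses $w_t\in\mathbb R^D$ as a function of $O_1,\dots,O_{t-1}$ and observes
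$$O_t=\langle w_t,\vartheta\rangle+\xi_t,\qquad t=1,\dots,T,$$
where the $\xi_t$ are independent standard normal variables. Let $W$ have columns $w_t$, and let $G=WW^\top$ be the Gram matrix. We require $G_{jj}\le1/4$ for all $j$ and all transcripts $O=(O_t)$. A design is *fixed* if $W$ does not depend on $O$.

We will use the following fact.

> **(S)** Adaptive measurements with $\sum_tw_tw_t^\top\preceq R$, for a deterministic $R$, can be simulated from fixed measurements with Gram matrix $R$.

Indeed, by sufficiency, fixed measurements with Gram matrix $R$ are equivalent to one draw from $\mathcal N(R\vartheta,R)$. They are therefore equivalent to the measurement $w_1$ together with independent fixed measurements with Gram matrix $R-w_1w_1^\top$. Iterating gives (S).

**Lemma 3.4.** *There is $c_0\in(0,1]$ such that the following holds with $\tau=c_0N^{-1/2}$. Let $p_\vartheta=p^0+\tau\sum_{j\le D}\vartheta_j\Gamma_j$, where the signed measures $\Gamma_j$ satisfy $\|\Gamma_j\|_1\le2$.*

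*For each $Q\in\mathcal Q^{\rm I}$ there is a design, drawn at random independently of $\vartheta$, from which $(Z_0,\dots,Z_n)$ can be simulated within total variation $\eta$ whenever $p_\vartheta$ is a probability.*

*If $D\log^2(2n)\le n$, the design can be taken fixed for $Q\in\mathcal Q^{\rm SR}$, and fixed and nonrandom for $Q\in\mathcal Q^{\rm NI}$.*

It therefore suffices to find two priors on $\vartheta$ which fall in $H_0$ and $H_1(\rho)$ with probability at least $1-\eta$, and whose transcripts are within total variation $\eta$. Every test then has risk at least $1-5\eta>\gamma$. In the NI scenario the priors may depend on $W$.

If $\vartheta$ contains a Gaussian nuisance term with covariance $\Sigma$, the information about its mean falls from $G$ to
$$\tilde G=W(I+W^\top\Sigma W)^{-1}W^\top\preceq G .\tag{2}$$
Our nuisance must stay inside $H_0$, so $\Sigma$ will be singular. The next lemma shows that a random singular $\Sigma$ does as well as its mean. Its proof is in the spirit of the barrier method of [6, 23].

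**Lemma 3.5.** *Let $(\mathcal G_i)$ be a filtration. Let $W$ be $\mathcal G_0$-measurable, with row blocks $W_1,\dots,W_k$ of Frobenius norm at most 1. Let $\Sigma={\rm diag}(\Sigma_1,\dots,\Sigma_k)$, where $\Sigma_i$ is $\mathcal G_i$-measurable and*
$$0\preceq\Sigma_i\preceq I,\qquad\mathbb E[\Sigma_i\mid\mathcal G_{i-1}]\succeq\lambda_iI$$
*for some $\mathcal G_{i-1}$-measurable $\lambda_i>0$. Then there are $\mathcal G_{i-1}$-measurable $L_i\ge0$, with $\mathbb EL_i^4\le1$, such that*
$$\tilde G\preceq{\rm diag}(d_1I,\dots,d_kI),\qquad d_i=60(1+L_i)/\lambda_i .$$

For probability measures $\nu_0,\nu_1$ on the unit ball, put $\|\nu_1-\nu_0\|_*=\sup_f\int f\,d(\nu_1-\nu_0)$. The supremum is over functions whose partial derivatives of order at most 4 are bounded by 1 on that ball. We use two pairs of measures.

In the *quadratic pair* of size $\epsilon\le1$, $\nu_0$ is the point mass at 0 and $\nu_1$ is uniform on $(0,0,\pm\epsilon)$. It satisfies $\|\nu_1-\nu_0\|_*\le\epsilon^2$.

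The *quartic pair* has positive parameters $(m,t,u)$ with $m\le1$, $t\le1/4$ and $u\le1/2$. It consists of the laws of $m(a,b,ab+\kappa)$, where, for independent uniform signs $\zeta_i$,
$$\begin{aligned}\nu_0:&\quad a=t\zeta_1\sqrt{1+u\zeta_3},\quad b=t\zeta_2\sqrt{1-u\zeta_3},\quad\kappa=0,\\ \nu_1:&\quad a=t\zeta_1,\quad b=t\zeta_2,\quad\kappa=ab\big(\zeta_3u\sqrt{1-u^2}-u^2\big).\end{aligned}$$
Both laws are centred and supported in the ball of radius $2mt$. All these triples $(a,b,\kappa)$ define probability laws, and $|\kappa|\ge t^2u/3$ under $\nu_1$.

**Lemma 3.6.** *The quartic pair satisfies $\|\nu_1-\nu_0\|_*\le Cu^2(mt)^4$.*

**Lemma 3.7.** *Split $k$ sites into blocks of $l$ sites. Let $\omega_i,\zeta_j$ be uniform signs and $g_j$ standard normal variables, all independent. Suppose that site $j$ of block $i$ contributes to $\vartheta$ the two coordinates*
$$(vg_j,\ v\delta\omega_ig_j+\epsilon\zeta_j),$$
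*where $v>0$, $lv^2\le1$ and $0<\delta\le1$. Suppose that all other coordinates are functions of $\omega$. For every fixed design, the transcript is within total variation $11\epsilon^2\sqrt k/(v\delta)$ of the transcript for $\epsilon=0$.*

**Conventions for Theorems 3.3 and 4.3.** The radii decrease with $n$, and all entries of (1) exceed 1 when $N\le k^{3/2}+1$ and $k$ is large. We may therefore assume $N\ge k^{3/2}$, and then $4k\log^2(2n)\le n$. Unless stated otherwise, we apply Lemma 3.4 with $p^0=0$ and $\vartheta=(p_s/\tau)_{s\le k}$. Coordinates that equal the same constant under both priors are deleted. We put
$$M=1/(k\tau)\asymp\sqrt N/k .$$

**Proof of Theorem 3.3.**

*Without a seed.* We place a signal on some strata, and use the other strata to cancel it in the directions that $W$ measures well. The masses $\pi_s$ will be deterministic, so each block $W_s$ has three rows.

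Let $e_0=0$, $e_1=\frac12(1,0,0)$, $e_2=\frac12(0,1,0)$ and $e_3=\frac12(1,0,1)$. Draw independent uniform labels $\omega_s\in\{0,1,2,3\}$ and apply Lemma 3.5 with $\Sigma_s=e_{\omega_s}e_{\omega_s}^\top$. Here $\lambda_s$ is a positive constant, so $\mathbb P(d_s\le K)\ge1/2$ for a constant $K$. Moreover, $d_s$ is independent of $\omega_s$. We can thus fix the labels and a set $\mathcal I$ of $\lceil k/8\rceil$ strata on which $\omega_s=0$ and $d_s\le K$.

Let $E$ be the block diagonal matrix with blocks $e_{\omega_s}$, so that $\Sigma=EE^\top$. For $x$ supported on $\mathcal I$, the ridge regression identity gives
$$\min_{g\in\mathbb R^k}\big\{|W^\top(x+Eg)|^2+|g|^2\big\}=x^\top\tilde Gx\le K|x|^2 .\tag{3}$$
The minimizer is a linear function $g=Ax$, and (3) shows that $\|A\|^2\le K$.

Under prior $i\in\{0,1\}$, draw $x_s\sim\nu_i$ independently for $s\in\mathcal I$ and put $g=Ax$. Set $p_s=(\pi_s,\tau x_s)$ for $s\in\mathcal I$, and
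$$p_s=\big(\pi_s,\ \tau g_se_{\omega_s}+\pi_s\mathbf 1\{\omega_s=3\}(0,1,0)\big)\qquad\text{for }s\notin\mathcal I .$$
The strata outside $\mathcal I$ have $\kappa_s=0$. They will have mass at least $1/k$, so they are valid when $|g_s|\le M$. If $|x_s|\le R$, Hoeffding's inequality gives $\max_s|g_s|\le CR\sqrt{\log k}$ with probability at least $1-\eta$.

By (3) and (S), the transcript can be simulated from independent draws $y_s\sim\mathcal N(\sqrt Kx_s,I)$, $s\in\mathcal I$. Relative to $\mathcal N(0,I)$, such a draw has density $\exp(\sqrt K\langle x_s,y\rangle-K|x_s|^2/2)$. On the unit ball, this function of $x_s$, its derivatives of order at most 4 and its reciprocal are bounded by $Ce^{C|y|}$. Hence the $\chi^2$ divergence between the two laws of $y_s$ is at most $C\|\nu_1-\nu_0\|_*^2$. By tensorization, the priors are suitable whenever
$$\sqrt k\,\|\nu_1-\nu_0\|_*\le c\qquad\text{and}\qquad R\le cM/\sqrt{\log k}.$$

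The following choices meet both conditions.

- For $\mathcal P_{\rm bal}$ with $M\ge1$, take $\pi_s=1/k$ and the quadratic pair with $\epsilon=c_1k^{-1/4}$. Then $\Delta\gtrsim k^{-1/4}/M$.
- For $\mathcal P_{\rm bal}$ with $M<1$, take $\pi_s=1/k$ and the quartic pair with $m=M$, $t=c_1/\sqrt{\log k}$ and $u=\frac12\wedge c_2k^{-1/4}(Mt)^{-2}$. Then $\Delta\gtrsim t^2u\gtrsim(\log k)^{-1}\wedge k^{-1/4}M^{-2}$.
- For $\mathcal P_{\rm all}$, take the quartic pair $(m,\frac14,\frac12)$ with $m=c_1(k^{-1/8}\wedge M/\sqrt{\log k})$. Give mass $\tau m$ to each stratum of $\mathcal I$, and share the rest equally. Then $\Delta\gtrsim k\tau m\gtrsim k^{7/8}\tau\wedge(\log k)^{-1/2}$.

These are the claimed bounds.

*With a seed.* If $M<1$, then $\psi^{\rm SR}\asymp\psi^{\rm I}$ and Theorem 4.3 applies. If $M\ge1$, take $\pi_s=1/k$ and
$$a_s=vg_s/M,\qquad b_s=\omega_s/4,\qquad\kappa_s=0\ \text{ or }\ \kappa_s=\epsilon\zeta_s/M,$$
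with $g,\omega,\zeta$ as in Lemma 3.7. Choose $v=1\wedge c_1M/\sqrt{\log k}\gtrsim\Lambda^{-1/2}$ and $\epsilon^2=c_2v/\sqrt k$. With probability at least $1-\eta$, all $|a_s|\le1/4$ and the law is valid. Lemma 3.7 with $l=1$ and $\delta=1/4$ bounds the total variation by $\eta$. Under the alternative, $\Delta=\epsilon/M\gtrsim\Lambda^{-1/4}k^{3/4}N^{-1/2}$. ∎

## 4 Interactive Privacy Mechanisms

### 4.1 Upper bound in the interactive scenario

Theorem 3.2 already gives the rate $\psi^{\rm I}$, except for $\mathcal P_{\rm bal}$ with $\bar m:=\sqrt N/k\ge1$. We now treat that case. Write
$$\theta_s=\sqrt Np_s,\qquad q_s=[\theta_s,\theta_s],\qquad q=(q_s)_{s\le k}.$$

The first round produces the four sketches $V^i_s=\theta_s+\xi^i_s$ of the plain test. The analyst's randomization is taken from the seed, so these sketches are public. Define
$$U_s=[V^1_s+V^2_s,\theta_s]-[V^1_s,V^2_s]=q_s-[\xi^1_s,\xi^2_s],\tag{4}$$
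and define $U'_s$ in the same way from $V^3,V^4$. Given the first round, $U_s$ is a known affine function of $p$. Its error as an approximation of $q_s$ is of order 1, whereas the error of $[V^1_s,V^2_s]$ is of order $\bar m$.

The second round estimates $\langle U,U'\rangle$ by a private count sketch [11]. Let $B=B_0+\lceil k/\bar m^2\rceil$ for a large constant $B_0$. Draw $h:[k]\to[B]$ and $\zeta\in\{\pm1\}^k$ uniformly, and put
$$A_j=\sum_{h(s)=j}\zeta_sU_s,\qquad K_j=1+\max_{h(s)=j}\sum_{i\le4}|V^i_s|,$$
where an empty maximum is 0. A new batch provides the sketch of
$$\varphi=\zeta_S\,[V^1_S+V^2_S,(1,X,Y,XY)]/K_{h(S)}\in[-1,1],\qquad J=h(S).$$
Multiplying column $j$ by $K_j$ and subtracting the known terms in (4) gives $\hat A_j=A_j+K_j\xi_j$. Another batch gives $\hat A'_j=A'_j+K_j\xi'_j$ for $U'$, with the same $h$ and $\zeta$. We reject when
$$T'=\sum_j\hat A_j\hat A'_j>C(\bar m^2+\bar m\sqrt k).$$
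The mechanism is $\alpha$-private by Proposition 3.1.

**Proposition 4.1.** *For $p\in\mathcal P_{\rm bal}$, with $C$ independent of $B_0$,*
$$\mathbb E(T'-|q|^2)^2\le C\big(|q|^4/B_0+\bar m^2|q|^2+B_0\bar m^4+k\bar m^2\big).$$

**Theorem 4.2.** *For both classes, $\mathcal E^{\rm I}(\mathcal P)\lesssim\psi^{\rm I}(\mathcal P)$. Two rounds suffice.*

The proofs are in Appendix B.

### 4.2 Lower bound in the interactive scenario

**Theorem 4.3.** *For $k\ge k_0(\gamma)$,*
$$\mathcal E^{\rm I}(\mathcal P_{\rm bal})\gtrsim\Lambda^{-1/4}\big(\psi^{\rm I}(\mathcal P_{\rm bal})\wedge1\big),\qquad\mathcal E^{\rm I}(\mathcal P_{\rm all})\gtrsim(\log k)^{-1/8}\big(\psi^{\rm I}(\mathcal P_{\rm all})\wedge1\big).$$

The proof rests on a general inequality for adaptive designs. Let $\vartheta$ consist of $k$ independent blocks $\vartheta_s\in\mathbb R^d$, with $d\le4$. Block $s$ draws a label $\omega_s\in\{0,\dots,J\}$, where $J\le4$, with positive probabilities $\varpi_j$.

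- If $\omega_s=0$, then $\vartheta_s\sim\nu$.
- If $\omega_s=j\ge1$, then $\vartheta_s=o_j+g_se_j$. Here $g_s$ is standard normal, $|o_j|\le1$ and $|e_j|\le1/10$.

Let $P_\nu$ be the resulting law of the transcript.

**Proposition 4.4.** *Suppose that $\sum_{j\ge1}\varpi_je_je_j^\top\succeq\lambda I$ with $\lambda\ge0$. For every design and all $\nu_0,\nu_1$ on the unit ball,*
$${\rm TV}(P_{\nu_0},P_{\nu_1})\le C\sqrt{k\,(k\wedge\lambda^{-1})}\ \|\nu_1-\nu_0\|_* .$$

**Proof.** Put $\dot\nu=\nu_1-\nu_0$ and $\nu_r=\nu_0+r\dot\nu$. For a function $\phi$ of the transcript with values in $[0,1]$, we bound $\frac d{dr}\mathbb E_{\nu_r}\phi$ uniformly in $r\in[0,1]$. Expectations below are under $\nu_r$.

*Step 1: conditioning.* Let $\mu_s=\vartheta_s$ if $\omega_s=0$, and $\mu_s=o_{\omega_s}$ otherwise. Given $(\omega,\mu)$, we have $\vartheta\sim\mathcal N(\mu,\Sigma)$, where $\Sigma_s=e_{\omega_s}e_{\omega_s}^\top$ and $e_0=0$. Integrating out $\vartheta$, the conditional density of the transcript at $O$ is the $\mathcal N(W^\top\mu,I+W^\top\Sigma W)$ density evaluated with $W=W(O)$.

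Write $I+W^\top\Sigma W=RR^\top$ for the Cholesky factorization, with $R$ lower triangular. Put $\tilde W=WR^{-\top}$ and $\tilde\xi=R^{-1}(O-W^\top\mu)$. Let $\mathcal F_t$ be generated by $\omega,\mu,O_1,\dots,O_t$. Then the column $\tilde w_t$ is $\mathcal F_{t-1}$-measurable, $\tilde\xi_t$ is standard normal given $\mathcal F_{t-1}$, and $\tilde W\tilde W^\top=\tilde G$. The likelihood ratio, up to time $t$, for shifting $\mu_s$ by $y$ is
$$\ell_{s,t}(y)=\exp\sum_{i\le t}\Big(\langle\tilde w_{i,s},y\rangle\tilde\xi_i-\tfrac12\langle\tilde w_{i,s},y\rangle^2\Big).$$
Differentiating the product prior gives
$$\frac d{dr}\mathbb E\phi=\mathbb E[\phi F_T],\qquad F_t=\sum_{s:\,\omega_s=0}\int\ell_{s,t}(x-\mu_s)\,\dot\nu(dx).$$
It remains to bound $\mathbb EF_T^2$.

*Step 2: removing the adaptivity.* Define a vector $v_t$ with blocks
$$v_{t,s}=\mathbf 1\{\omega_s=0\}\int(x-\mu_s)\,\ell_{s,t}(x-\mu_s)\,\dot\nu(dx).$$
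Both $F_t$ and $v_t$ are martingales. Also $F_0=0$ and $\partial F_t/\partial\tilde\xi_t=\langle\tilde w_t,v_t\rangle$. Apply the Gaussian Poincaré inequality to each increment, and then Jensen's inequality to $v_t=\mathbb E[v_T\mid\mathcal F_t]$:
$$\mathbb EF_T^2\le\sum_t\mathbb E\langle\tilde w_t,v_t\rangle^2\le\sum_t\mathbb E\langle\tilde w_t,v_T\rangle^2=\mathbb E\,v_T^\top\tilde Gv_T .\tag{5}$$

We have $\ell_{s,T}(y)=\exp(\langle h_s,y\rangle-y^\top\tilde G_{ss}y/2)$, where $h_s=\sum_t\tilde w_{t,s}\tilde\xi_t$ and $\tilde G_{ss}\preceq I$. Since $\mathbb E\ell_{s,T}(y)=1$, it follows that $\mathbb Ee^{\langle h_s,y\rangle}\le e^{|y|^2/2}$. The definition of $\|\cdot\|_*$ gives $|v_{T,s}|\le Ce^{3|h_s|}\|\dot\nu\|_*$. Therefore
$$\mathbb E|v_{T,s}|^4\le C\|\dot\nu\|_*^4 .\tag{6}$$
As $\|\tilde G\|\le{\rm tr}\,G\le k$, (5) and (6) yield $\mathbb EF_T^2\le Ck^2\|\dot\nu\|_*^2$.

*Step 3: the labels remain random given the transcript.* Let $\lambda>0$, and let $\mathcal G_s$ be generated by $O,\omega_1,\dots,\omega_s$. Let $f$ be the density of $O$ given $\omega_1,\dots,\omega_{s-1}$, and let $f_j$ be its density given also $\omega_s=j$. By Bayes' formula, Lemma 3.5 applies with
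$$\lambda_s=\lambda\min_{j\ge1}f_j(O)/f(O).$$

Obtain $\vartheta'$ from $\vartheta$ by redrawing block $s$ with label $j$. Write $f_\vartheta$ for the density of the transcript given $\vartheta$. Completing the square gives
$$f_\vartheta^5f_{\vartheta'}^{-4}=f_{5\vartheta-4\vartheta'}\,e^{10(\vartheta-\vartheta')^\top G(\vartheta-\vartheta')}\le f_{5\vartheta-4\vartheta'}\,e^{10|\vartheta_s-\vartheta'_s|^2}.$$
Moreover, $|\vartheta_s-\vartheta_s'|^2\le8+(g^2+g'^2)/25$ for independent standard normal $g,g'$. By joint convexity of $(x,y)\mapsto x^5y^{-4}$,
$$\mathbb E\big(f(O)/f_j(O)\big)^4=\mathbb E\int f^5f_j^{-4}\le\mathbb Ee^{10|\vartheta_s-\vartheta'_s|^2}\le C .$$
Thus $\mathbb E\lambda_s^{-4}\le C\lambda^{-4}$, and the Cauchy–Schwarz inequality gives $\mathbb Ed_s^2\le C\lambda^{-2}$. By (5) and (6),
$$\mathbb EF_T^2\le\sum_s\mathbb E\,d_s|v_{T,s}|^2\le Ck\lambda^{-1}\|\dot\nu\|_*^2 .\qquad∎$$

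**Proof of Theorem 4.3.**

*Balanced strata.* Take $\pi_s=1/k$, so that $\vartheta_s=M(a_s,b_s,a_sb_s+\kappa_s)$. Use four equally likely labels. Labels 1, 2 and 3 have $\kappa_s=0$ and, respectively,
$$(a_s,b_s)=(rg_s,0),\qquad(0,rg_s),\qquad(rg_s,b_0),$$
where $r=c_1(M^{-1}\wedge\Lambda^{-1/2})$ and $b_0=1\wedge M^{-1}$. The vectors $e_j$ are $Mr$ times $(1,0,0)$, $(0,1,0)$ and $(1,0,b_0)$. Hence we can take
$$\sqrt\lambda\asymp Mrb_0\gtrsim\Lambda^{-1/2}(M\wedge M^{-1}).$$

With probability tending to 1, at least $k/8$ strata have label 0. By Proposition 4.4, the following choices give total variation at most $\eta/2$.

- If $M\ge1$, use the quadratic pair with $\epsilon^2=c_2\max\{k^{-1},(M\sqrt{k\Lambda})^{-1}\}$. Then $\Delta\gtrsim\epsilon/M$.
- If $M<1$, use the quartic pair $(M,\frac14,u)$ with $u^2=\frac14\wedge c_2(M^3\sqrt{k\Lambda})^{-1}$. Then $\Delta\gtrsim u$.

Since $(\psi^{\rm I})^2\asymp(kM^2)^{-1}+(\sqrt kM^3)^{-1}$, these are the claimed separations.

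The laws are valid if all $|rg_s|\le1$. When $N>k^{1.99}$, we have $r\le c_1/\sqrt{\log k}$, so this holds with probability tending to 1.

When $N\le k^{1.99}$, we have $M\le Ck^{-1/200}$. Replace each $g_s$ by a bounded variable $g'_s$ with the same first 400 moments, given by Gauss–Hermite quadrature. The laws are then valid for small $c_1$. Make the replacements one at a time, conditionally on all other variables. By (S), one replacement costs at most the total variation between $|e_j|g+\xi$ and $|e_j|g'+\xi$, where $\xi$ is standard normal. Expanding the two densities in Hermite polynomials bounds this by
$$\Big(\sum_{i>400}\frac{|e_j|^{2i}(\mathbb Eg^i-\mathbb Eg'^i)^2}{i!}\Big)^{1/2}\le C|e_j|^{401}\le Ck^{-2}.$$
The total cost is $O(1/k)$.

*Arbitrary strata.* Let $\vartheta_s=p_s/\tau\in\mathbb R^4$ for $s<k$. Stratum $k$ receives the remaining mass, with a uniform conditional law. This family has the form required in Lemma 3.4.

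Labels 1 to 4 each have probability $\varpi=(1\wedge M)/8$. With $r=c_1/\sqrt{\log k}$, they give
$$2\vartheta_s=(1+rg_s,0,0,0),\quad(1,rg_s,0,0),\quad(1,0,rg_s,0),\quad(1,rg_s,1,rg_s).$$
These strata have $\kappa_s=0$, and we can take $\lambda\asymp\varpi/\log k$. For label 0, use the quartic pair $(m,\frac14,\frac12)$ preceded by the constant coordinate $m$, where
$$m=c_2\min\big\{M,\ (\varpi/(k\log k))^{1/8}\big\}.$$
Proposition 4.4 bounds the total variation by $Cm^4\sqrt{k\log k/\varpi}\le\eta$.

Note that $k\varpi\asymp k\wedge\sqrt N\to\infty$. With probability tending to 1, all $|rg_s|\le1$, at most $6k\varpi$ strata have a nonzero label, and at least $k/4$ have label 0. The first $k-1$ strata then have total mass at most $6k\varpi\tau+k\tau m\le3/4+c_2$, so the law is valid. Under the alternative,
$$\Delta\gtrsim k\tau m\gtrsim1\wedge\tau k^{3/4}(k\varpi/\log k)^{1/8}.\qquad∎$$

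## 5 Examples

Inverting (1) gives the value of $n\alpha^2$ needed to detect a deviation $\rho$, up to the logarithmic factors stated above.

| | Arbitrary strata | Balanced strata |
|---|---|---|
| No seed | $k^{7/4}/\rho^2$ | $k^{3/2}/\rho^2+k^{7/4}/\rho$ |
| Shared seed | $\min\{k^{7/4}/\rho^2,\ k^{12/7}/\rho^{16/7}\}$ | $k^{3/2}/\rho^2+k^{5/3}/\rho^{4/3}$ |
| Interactive | $\min\{k^{7/4}/\rho^2,\ k^{12/7}/\rho^{16/7}\}$ | $k/\rho^2+k^{5/3}/\rho^{4/3}$ |

For comparison, the non-private sample complexity for arbitrary strata is of order $\sqrt k/\rho^2+\min\{k^{7/8}/\rho,\ k^{6/7}/\rho^{8/7}\}$ [10].

**Example 5.1.** For balanced strata and $N\ge k^3$,
$$\mathcal E^{\rm I}\asymp k^{1/2}N^{-1/2},\qquad\mathcal E^{\rm SR}\asymp\mathcal E^{\rm NI}\asymp k^{3/4}N^{-1/2}.$$
Two rounds test the composite null at the rate of a simple null, and save a factor $\sqrt k$ in sample size. The lower bounds hold even if $S$ is known to be uniform.

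**Example 5.2.** Let $S$ be uniform on $[0,1]$, and let $(X,Y,S)$ have density
$$f(x,y,s)=\tfrac14\big\{(1+a(s)x)(1+b(s)y)+\kappa(s)xy\big\}.$$
Assume that $a,b$ are $\sigma$-Hölder and $\kappa$ is $\beta$-Hölder, all with constant $L$. We test $\kappa=0$ against $\|\kappa\|_1\ge\rho$. Constants may now also depend on $\sigma,\beta,L$.

**Theorem 5.3.** *In Example 5.2, let $0<\sigma<1/2$ and $\sigma<\beta\le\sigma/(1-\sigma)$. Put*
$$\varrho=\frac{2(\beta-\sigma)(1-2\sigma)}{1+2\sigma}>0 .$$
*For $N$ large enough,*
$$\mathcal E^{\rm I}\asymp N^{-\frac\beta{2\beta+1}},\qquad\mathcal E^{\rm SR}\gtrsim(\log N)^{-1/4}N^{-\frac\beta{2\beta+1+\varrho}} .$$

The proof is in Appendix C. We do not claim that the second bound is sharp.

## A Proofs of Section 3

### A.1 Proofs of Proposition 3.1 and Theorem 3.2

**Proof of Proposition 3.1.** Two noiseless arrays differ by at most 8 in $\ell_1$, which gives privacy. We have $\mathbb P(P>n)\le e^{-cn}$. On $\{P\le n\}$, the sum consists of $P$ noiseless arrays and exactly $n$ noise arrays. The columns of a Poissonized sum are independent, and after scaling they have the stated means. For $r\ge2$, the $r$-th cumulant of a scaled entry is at most $(n/2)(2\alpha/\sqrt n)^r+C_rn^{1-r/2}$ in absolute value, which is bounded. ∎

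**Proof of Theorem 3.2.** Let $\theta_s=\sqrt Np_s$, $m_s=\sqrt N\pi_s$ and $q_s=[\theta_s,\theta_s]=m_s^2\kappa_s$. Then $|\theta_s|\le2m_s$. Put
$$J_\iota=\sum_s\frac{q_s^2}{(1+m_s^2)^\iota},\qquad w_j=(1+\hat m_j^2)^{-\iota}.$$
The mean of $\zeta^1_{s_1}\zeta^2_{s_2}\zeta^3_{s_3}\zeta^4_{s_4}$ under random signs is $\mathbf 1\{s_1=s_2=s_3=s_4\}$. For both tests, given $h$ and $\hat m$, the terms of $T$ are therefore independent, and $T$ has mean $\bar T=\sum_sw_{h(s)}q_s^2$. Under $H_0$, $\bar T=0$.

We use two elementary facts. The first is
$$1+x^2\le2(1+y^2)(1+(x-y)^2).\tag{7}$$
The second follows from Markov's inequality. If $x_s\ge0$ and each event $E_s$ has probability at least $1-\eta/2$, then
$$\mathbb P\Big(\sum_sx_s\mathbf 1_{E_s}\ge\tfrac12\sum_sx_s\Big)\ge1-\eta .\tag{8}$$

*Plain test.* The variable $[V^1_s,V^2_s]$ has mean $q_s$ and variance at most $C(1+m_s^2)$. By (7), $\mathbb Ew_s^2\le C(1+m_s^2)^{-2}$. Hence $\mathbb E(T-\bar T)^2\le C(k+J_1)$. By (7) and (8) with $E_s=\{|\hat m_s-m_s|\le C\}$, we have $\bar T\ge cJ_1$ with probability at least $1-\eta$.

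*Hashed test.* Let $r_j=\sum_{h(s)=j}m_s^2$. By the inequalities of Khintchine and Hölder, term $j$ has conditional second moment at most $Cw_j^2(1+r_j)^4$.

For $\mathcal P_{\rm bal}$, $r_j$ is a sum of independent variables in $[0,4]$ and $\mathbb Er_j\le2$, so its moments are bounded. Also $\bar T=J_0$.

For $\mathcal P_{\rm all}$, let $M_j=\sum_{h(s)=j}m_s$. Then $r_j\le M_j^2$, and (7) gives $\mathbb E[w_j^2\mid h]\le C(1+M_j^2)^{-4}$. Also $\mathbb E(M_{h(s)}-m_s)\le1$. Thus (8) with $E_s=\{|\hat m_{h(s)}-m_s|\le C\}$ gives $\bar T\ge cJ_2$ with probability at least $1-\eta$.

In both cases $\mathbb E(T-\bar T)^2\le CB$.

By Chebyshev's inequality, each test has level at most $\eta$ for a large enough threshold constant. It has power at least $1-2\eta$ once $J_\iota\ge C\sqrt B$, with its own $B$ and $\iota$. We now check this condition.

*Balanced strata.* The Cauchy–Schwarz inequality gives
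$$J_0=|q|^2\ge N^2\Delta^2/(4k^3).\tag{9}$$
Since $J_1\ge J_0/(1+4N/k^2)$, the plain test succeeds when $\Delta^2\ge C(k^{7/2}N^{-2}+k^{3/2}N^{-1})$. For $k\le N\le k^2$, the hashed test succeeds when $\Delta^2\ge Ck^{5/2}N^{-3/2}$. For $N>k^2$ the plain test attains $\psi^{\rm SR}$, and for $N<k$ there is nothing to prove.

*Arbitrary strata.* Put $y_s=m_s|\kappa_s|\le m_s$ and $R=\sum_sy_s=\sqrt N\Delta$. Then $q_s^2=y_s^2m_s^2$. Separating the strata with $y_s\le1$ from the others gives
$$J_1\ge\tfrac12\sum_s(y_s^2\wedge y_s^4)\ge c\,(R\wedge R^4/k^3).$$
So the plain test succeeds when $R\ge Ck^{7/8}$.

It remains to treat the shared seed with $N\le k^2$. Let $B=\lceil\sqrt N\rceil\le k$, and suppose that $R\ge C_1k^{3/4}B^{1/8}\ge C_1B^{7/8}$. Recall that $\sum_sm_s\le B$. One of the following three sets of strata carries at least a third of $R$.

- If it is $\{m_s\le1\}$, then $J_2\ge cR^4/k^3\ge cC_1^4\sqrt B$.
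- If it is $\{1<m_s\le B^{1/4}\}$, then $\sum m_s^2\le B^{5/4}$ over this set. Hence $J_2\ge\frac14\sum y_s^2/m_s^2\ge cR^2B^{-5/4}\ge cC_1^2\sqrt B$.
- If it is $\{m_s>B^{1/4}\}$, then the set has at most $B^{3/4}$ elements. Hence $J_1\ge cR^2B^{-3/4}\ge cC_1^2k$.

For large $C_1$, one of the two tests succeeds. ∎

### A.2 Proofs of Lemmas 3.4 to 3.7

**Proof of Lemma 3.4.** We use two published results.

(a) [20, Theorem 2 and Proposition 21.] Let $f$ be real analytic on a closed subinterval of $(0,1)$, with values in $(0,1)$. Then a coin of bias $f(x)$ can be simulated exactly from a coin of unknown bias $x$ in that interval. The number of tosses has exponential tails, uniformly in $x$.

(b) [24, Theorem 5.1.1.] For independent $D\times D$ matrices with $0\preceq T_i\preceq RI$, we have $\mathbb E\|\sum_iT_i\|\le2\|\sum_i\mathbb ET_i\|+R\log D$.

Given the seed and the past messages, $Q_i(\cdot\mid x)$ has a density $q(z\mid x)\in[e^{-\alpha},e^\alpha]$ with respect to some probability $\mu_i$ [9, Lemma B.3]. The message has density $\bar q(z)=\int q(z\mid x)\,p_\vartheta(dx)$. As in [16], we generate it by rejection sampling: propose $z\sim\mu_i$ and accept with probability $\bar q(z)/3$. Each proposal is accepted with overall probability $1/3$.

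To toss the acceptance coin, use the measurement
$$w(z)_j=\tau\int(q(z\mid x)-1)\,\Gamma_j(dx),\qquad|w(z)_j|\le4\alpha\tau=4c_0/\sqrt n .$$
After adding a known constant, it returns a draw from $\mathcal N(\bar q(z)-1,1)$. The sign of this draw is a coin of bias $\Phi(\bar q(z)-1)$, where $\Phi$ is the normal distribution function. Apply (a) to $f=(1+\Phi^{-1})/3$ on $[\Phi(e^{-1}-1),\Phi(e-1)]$.

This simulates $Z_i$ exactly from $n_i$ measurements, where $n_i$ has uniformly exponential tails given the past. Abort after $T=\lceil Cn/\eta\rceil$ measurements in total, which happens with probability at most $\eta$. Then $G_{jj}\le16c_0^2T/n\le1/4$ for small $c_0$. Conditioning on the auxiliary randomness gives a design.

Now let $Q$ be non-interactive, and condition on the seed. The individuals are simulated independently. Let $G_i$ be the Gram matrix of the measurements used for individual $i$. Let $H_i=\int w(z)w(z)^\top\mu_i(dz)$, with $w$ the map for that individual, and put
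$$H=c_0^2I+\sum_iH_i .$$
The matrix $H$ does not depend on $\vartheta$. We have $H_{jj}\le17c_0^2$, and $\mathbb EG_i\preceq CH_i$ because each proposal uses a bounded expected number of measurements.

Apply (b) to $T_i=H^{-1/2}G_iH^{-1/2}\mathbf 1\{n_i\le C\log(2n)\}$, whose norm is at most $CD\log(2n)/n$. This gives $\mathbb E\|\sum_iT_i\|\le C$. With probability at least $1-\eta$, therefore, all $n_i\le C\log(2n)$ and $\sum_iG_i\preceq C_1H$, where $C_1$ does not depend on $c_0$.

Abort just before either condition would fail. By (S), the simulation can then be run from a fixed design with Gram matrix $C_1H$. This design depends only on the seed, and it is admissible once $17C_1c_0^2\le1/4$. ∎

**Proof of Lemma 3.5.** Put $A_0=I$ and define recursively
$$L_i={\rm tr}(W_iA_{i-1}^{-1}W_i^\top),\qquad A_i=A_{i-1}+W_i^\top(\Sigma_i-d_i^{-1}I)W_i .$$
Suppose that $A_{i-1}\succ0$. Let $V=W_iA_{i-1}^{-1/2}$, $H=V^\top\Sigma_iV$ and $K=V^\top V/d_i$. Then $A_i=A_{i-1}^{1/2}(I+H-K)A_{i-1}^{1/2}$, with $\|H\|\le L_i$ and $\|K\|\le1/60$. Hence $A_i\succ0$. By operator convexity of the inverse,
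$$(I+H-K)^{-1}\preceq\tfrac12(I+2H)^{-1}+\tfrac12(I-2K)^{-1}\preceq I-\frac H{1+2L_i}+2K .$$

Fix a nonzero $\mathcal G_0$-measurable vector $x$, and let $y$ be the unit vector along $A_{i-1}^{-1/2}x$. Put $z_-=y^\top Hy/(1+2L_i)$ and $z_+=2y^\top Ky$. Both lie in $[0,1]$, and $z_+$ is $\mathcal G_{i-1}$-measurable. We have
$$\Big(\frac{x^\top A_i^{-1}x}{x^\top A_{i-1}^{-1}x}\Big)^4\le(1-z_-+z_+)^4\le1-z_-+15z_+$$
and
$$\mathbb E[z_-\mid\mathcal G_{i-1}]\ge\frac{\lambda_i|Vy|^2}{2(1+L_i)}=15z_+ .$$
So $(x^\top A_i^{-1}x)^4$ is a supermartingale started at $|x|^8$. Summing over the rows $x$ of $W_i$ with Minkowski's inequality gives $\mathbb E[L_i^4\mid\mathcal G_0]\le1$.

Finally, let $\mathsf D={\rm diag}(d_iI)$. The relation $A_k\succ0$ says that $\mathsf D^{-1/2}W(I+W^\top\Sigma W)^{-1/2}$ is a contraction. Hence $\tilde G\preceq\mathsf D$. ∎

**Proof of Lemma 3.6.** Write $z=ab+\kappa$. By sign symmetry, the only nonconstant monomials of degree at most 3 with nonzero mean are $a^2$, $b^2$, $z^2$ and $abz$. Under both laws their means are $t^2$, $t^2$, $t^4(1-u^2)$ and $t^4(1-u^2)$.

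We may therefore replace a test function by the remainder $f$ of its cubic Taylor expansion at 0. On the ball of radius $2mt$, the derivatives of $f$ of order $j\le2$ are $O((mt)^{4-j})$. The support points are smooth functions of $u\in[-\frac12,\frac12]$, with first two derivatives $O(mt)$. Thus each map $u\mapsto\int f\,d\nu_i$ has second derivative $O((mt)^4)$. Both maps are even, and they agree at $u=0$. ∎

**Proof of Lemma 3.7.** We compare the two laws conditionally on $\omega$, so the other coordinates can be deleted. The Gaussian part of $\vartheta$ has covariance $2v^2\Sigma$, where
$$\Sigma_i=\tfrac12I_l\otimes\begin{pmatrix}1&\delta\omega_i\\\delta\omega_i&\delta^2\end{pmatrix}\preceq I,\qquad\mathbb E\Sigma_i\succeq\tfrac12\delta^2I .$$
Let $\tilde G$ be as in (2) with this covariance. The blocks of $\sqrt2\,vW$ have squared Frobenius norm at most $lv^2\le1$. Lemma 3.5 then gives $\tilde G\preceq{\rm diag}\big(60(1+L_i)(v\delta)^{-2}I\big)$. Together with $\tilde G\preceq G$, this yields
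$$\mathbb E\,{\rm tr}\,\tilde G^2\le60k/(v\delta)^2 .$$

Let $H$ be the principal submatrix of $\tilde G$ on the second coordinates of the sites. Put $x=\epsilon^4\,{\rm tr}\,\tilde G^2$, and suppose that $x\le1/2$. Given $\omega$, comparing independent sign vectors $\zeta,\zeta'$ with Gaussian vectors gives
$$1+\chi^2=\mathbb E\,e^{\epsilon^2\zeta^\top H\zeta'}\le\det(I-\epsilon^4H^2)^{-1/2}\le(1-x)^{-1/2}\le1+x .$$
So the conditional total variation is at most $\sqrt{2x}$, and this bound is trivial when $x>1/2$. Averaging over $\omega$ proves the lemma. ∎

## B Proofs of Section 4

**Proof of Proposition 4.1.** We split $T'-|q|^2$ into three errors.

First, by (4), the variables $U_s-q_s$ and $U'_s-q_s$ are independent and centred, with bounded variance. Hence $\mathbb E(\langle U,U'\rangle-|q|^2)^2\le C(|q|^2+k)$.

Second, expanding the square and averaging over $h$ and $\zeta$ gives
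$$\mathbb E_{h,\zeta}\Big(\sum_jA_jA'_j-\langle U,U'\rangle\Big)^2\le\frac{2|U|^2|U'|^2}B .\tag{10}$$
The right side has mean at most $C(|q|^4+k^2)/B\le C(|q|^4/B_0+k\bar m^2)$.

Third,
$$\mathbb E\Big(T'-\sum_jA_jA'_j\Big)^2\le C\,\mathbb E\sum_j\big(K_j^2A_j^2+K_j^2A_j'^2+K_j^4\big).$$
Put $z_s=\sum_i|\xi^i_s|$. For $r=2,4$ we have $K_j^r\le C(\bar m^r+\sum_{h(s)=j}z_s^r)$. Thus
$$\mathbb E\sum_jK_j^4\le C(B\bar m^4+k)\le C(B_0\bar m^4+k\bar m^2).$$
The $K_j$ do not depend on $\zeta$, and $k/B\le\bar m^2$. Therefore
$$\mathbb E\sum_jK_j^2A_j^2=\sum_s\mathbb EK_{h(s)}^2U_s^2\le C\Big(\bar m^2+\frac kB\Big)\sum_s(1+q_s^2)\le C\bar m^2(k+|q|^2).$$
The same holds for $A'$. Adding the three bounds proves the proposition. ∎

**Proof of Theorem 4.2.** Fix $B_0$ large. By Proposition 4.1 and Chebyshev's inequality, with probability at least $1-\eta$,
$$\big|T'-|q|^2\big|\le\tfrac12|q|^2+C(\bar m^2+\bar m\sqrt k).$$
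Under $H_0$ we have $q=0$. In general, (9) gives $|q|^2\ge k\bar m^4\Delta^2/4$. The test therefore succeeds when $\Delta^2\ge C(k/N+k^{5/2}N^{-3/2})$. The other cases follow from Theorem 3.2. ∎

## C Proofs of Section 5

**Proof of Theorem 5.3.**

*Interactive upper bound.* In the first round, sketch $\varphi=(X,Y)$ over $K=\lceil N^{1/(2\sigma+2)}\rceil$ equal intervals. Multiply by $K/\sqrt N$ and clip to $[-1,1]$, obtaining piecewise constant estimates $\hat a,\hat b$. At each point, their errors have $L^4$ norm $O(K^{-\sigma}+K/\sqrt N)$.

As in [22], consider the product of residuals $(X-\hat a(S))(Y-\hat b(S))$. For a new individual it is bounded by 4, and its conditional mean given $S$ is
$$\tilde\kappa=\kappa+(a-\hat a)(b-\hat b).$$
With probability at least $1-\eta$,
$$\|\tilde\kappa-\kappa\|_2\le CN^{-\sigma/(\sigma+1)}\le CN^{-\beta/(2\beta+1)},$$
where we used $\beta\le\sigma/(1-\sigma)$.

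Cut $[0,1]$ into $k=\lceil N^{1/(2\beta+1)}\rceil$ equal intervals $I_s$, and put $U_s=\sqrt N\int_{I_s}\tilde\kappa$. On the event above, the Hölder condition on $\kappa$ gives
$$\Big|\sqrt{k/N}\,|U|-\|\kappa\|_2\Big|\le CN^{-\beta/(2\beta+1)} .$$

In the second round, two batches sketch the signed product of residuals, divided by 4, over a constant number $B$ of random cells. As in Section 4.1, this gives two estimates of each $A_j=\sum_{h(s)=j}\zeta_sU_s$, with independent centred errors of bounded variance. By (10), the resulting $T'$ satisfies, given the first round,
$$\mathbb E(T'-|U|^2)^2\le2|U|^4/B+C|U|^2+CB .$$
For large $B$, we get $\big|T'-|U|^2\big|\le|U|^2/2+C$ with probability at least $1-\eta$. Since $\|\kappa\|_2\ge\|\kappa\|_1$, comparing $T'$ with a large constant attains the radius $CN^{-\beta/(2\beta+1)}$.

*Interactive lower bound.* Keep the same $k$, put $M=1/(k\tau)$, and let $\chi_s$ be the tent function of height 1 on $I_s$. Take $a=b=0$ and $\kappa=M^{-1}\sum_s\vartheta_s\chi_s$. This fits Lemma 3.4, with $\Gamma_s$ of density $k\chi_s\,xy/4$.

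Proposition 4.4 with $J=0$ shows that $\vartheta=0$ and independent $\vartheta_s=\pm c_1/\sqrt k$ give transcripts within total variation $\eta$. In the second case $\kappa$ has amplitude of order $c_1k^{-\beta}$. It is therefore in the Hölder class, and $\|\kappa\|_1\asymp N^{-\beta/(2\beta+1)}$.

*Shared-seed lower bound.* The assumptions imply $0<4(\beta-\sigma)/(1+2\sigma)<1$. We can thus choose integers $B$, $l$ and $k=Bl$ with
$$k\asymp N^{1/(2\beta+1+\varrho)},\qquad B\asymp k^{4(\beta-\sigma)/(1+2\sigma)} .$$
Then $B\asymp Nk^{-1-2\sigma}$ and $B^{1/2-\sigma}\asymp k^\varrho$.

Cut $[0,1]$ into $B$ equal intervals. Let $\Psi_i$ be the trapezoid that equals 1 on the middle third of interval $i$ and vanishes outside that interval. Cut each middle third into $l$ equal pieces, each carrying a tent $\chi_j$ of height 1. With $M=1/(k\tau)$ and $g,\omega,\zeta$ as in Lemma 3.7, set
$$a=\frac vM\sum_jg_j\chi_j,\qquad b=\delta\sum_i\omega_i\Psi_i,\qquad\kappa=0\ \text{ or }\ \kappa=\frac\epsilon M\sum_j\zeta_j\chi_j,$$
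where
$$v=c_1(l\log k)^{-1/2},\qquad\delta=c_1B^{-\sigma},\qquad\epsilon^2=c_2v\delta/\sqrt k .$$

Apply Lemma 3.4 to the $2k+B$ signed measures with densities $k\chi_jx/4$, $k\chi_jxy/4$ and $\Psi_iy/4$. Its dimension condition holds for large $N$. Since $b=\delta\omega_i$ on the tents of block $i$, the coordinates have exactly the form in Lemma 3.7. The total variation is therefore at most $11c_2\le\eta$.

Finally,
$$\frac vM\asymp\frac{c_1k^{-\sigma}}{\sqrt{\log k}},\qquad\Big(\frac\epsilon M\Big)^2\asymp\frac{kB^{1/2-\sigma}}{N\sqrt{\log k}}\asymp\frac{k^{-2\beta}}{\sqrt{\log k}} .$$
The event $\max_j|g_j|\le2\sqrt{\log k}$ has probability tending to 1. On it, $f$ is a density and $a,b,\kappa$ satisfy their Hölder conditions. Under the alternative, $\|\kappa\|_1=\epsilon/(6M)\asymp k^{-\beta}(\log k)^{-1/4}$. ∎

## References

1. J. Acharya, C. Canonne, C. Freitag, Z. Sun and H. Tyagi. Inference under information constraints III: local privacy constraints. arXiv:2101.07981.
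2. J. Acharya, C. Canonne, Y. Liu, Z. Sun and H. Tyagi. Interactive inference under information constraints. arXiv:2007.10976.
3. J. Acharya, C. Canonne, Z. Sun and H. Tyagi. The role of interactivity in structured estimation. *COLT*, 2022.
4. J. Acharya, C. Canonne and H. Tyagi. Inference under information constraints I: lower bounds from chi-square contraction. *IEEE Trans. Inform. Theory*, 2020.
5. K. Amin, M. Joseph and J. Mao. Pan-private uniformity testing. arXiv:1911.01452.
6. J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.*, 2012.
7. T. Berrett and C. Butucea. Locally private non-asymptotic testing of discrete distributions is faster using interactive mechanisms. arXiv:2005.12601.
8. C. Butucea and Y. Issartel. Locally differentially private estimation of nonlinear functionals of discrete distributions. arXiv:2107.03940.
9. C. Butucea, A. Rohde and L. Steinberger. Interactive versus non-interactive locally differentially private estimation: two elbows for the quadratic functional. arXiv:2003.04773.
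10. C. Canonne, I. Diakonikolas, D. Kane and A. Stewart. Testing conditional independence of discrete distributions. *STOC*, 2018.
11. M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. *ICALP*, 2002.
12. A. Dubois, T. Berrett and C. Butucea. Goodness-of-fit testing for Hölder continuous densities under local differential privacy. arXiv:2107.02439.
13. Y. Issartel. Functional estimation under local differential privacy: general lower bounds and applications to entropy and power sums. arXiv:2611.25063.
14. M. Joseph, J. Mao, S. Neel and A. Roth. The role of interactivity in local differential privacy. arXiv:1904.03564.
15. I. Kalemaj, S. Kasiviswanathan and A. Ramdas. Differentially private conditional independence testing. *AISTATS*, 2024.
16. S. Kasiviswanathan, H. Lee, K. Nissim, S. Raskhodnikova and A. Smith. What can we learn privately? *SIAM J. Comput.*, 2011.
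17. A. Kent, T. Berrett and Y. Yu. Locally differentially private two-sample testing. arXiv:2505.24811.
18. J. Lam-Weil, B. Laurent and J.-M. Loubes. Minimax optimal goodness-of-fit testing for densities and multinomials under a local differential privacy constraint. arXiv:2002.04254.
19. J. Mun, S. Kwak and I. Kim. Minimax optimal two-sample testing under local differential privacy. arXiv:2411.09064.
20. Ş. Nacu and Y. Peres. Fast simulation of new coins from old. *Ann. Appl. Probab.*, 2005.
21. M. Neykov, S. Balakrishnan and L. Wasserman. Minimax optimal conditional independence testing. *Ann. Statist.*, 2021.
22. R. Shah and J. Peters. The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.*, 2020.
23. N. Srivastava and R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. *Ann. Probab.*, 2013.
24. J. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.*, 2015.
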